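\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\reg{\operatorname{reg}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\lu}{\underline l}
\newcommand{\qq}{\mathfrak q}
\newcommand{\nn}{\mathfrak n}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Koszul homology and the number of equations]
{Koszul homology and the number of equations of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

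\begin{abstract}
Koszul homology with respect to generic linear forms is used to bound
the number of generators of the ideal of a projective variety by its
degree. A non-degenerate variety of dimension $n \geq 2$ and degree $d$,
singular at most along a curve, needs at most $C(n)\,d^n$ generators.
The exponent is best possible, and every surface is covered. For
arbitrary singularities the exponent has to grow exponentially with $n$.
Nevertheless the coordinate ring of any variety in $\PP^r$ needs at most
$C(r)\,d$ generators over a generic Noether normalization.
\end{abstract}
\subjclass[2020]{Primary 13D02, 14N05; Secondary 13D40, 13D45}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of any characteristic. By a
variety $X \subsetneq \PP^r_K$ we mean a reduced closed subscheme whose
components all have the same dimension $n$. Let $d$ be its degree,
$c = r-n$ its codimension, $I_X \subset R = K[x_0,\ldots,x_r]$ its
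saturated ideal, and $A = R/I_X$. How large can the minimal number of
generators $\mu(I_X)$ be?

For arithmetically Cohen-Macaulay $X$ this is well understood, beginning
with P.~Dubreil's theorem on points in the plane, see \cite{Du}. Sharp
bounds in terms of $c$ and $d$ are due to J.~Elias, L.~Robbiano and
G.~Valla, see \cite{ERV}. Beyond this case J.~Migliore \cite{Mi},
H.~Martin and J.~Migliore \cite{MM}, and P.~Schenzel \cite{Sc} extended
Dubreil's estimate by adding a correction. In \cite{Sc} it is the length
of certain Koszul homology modules of the local cohomology of $A$. These
results leave open how large the correction can be for a variety of
given degree.

Some bound in terms of $d$ exists, see \cite{CCMPV}. There are also
explicit bounds for the generators of each fixed degree, see \cite{CD}.
The usual way to estimate all of $\mu(I_X)$ passes through the
Castelnuovo-Mumford regularity. For smooth complex varieties the
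regularity is at most linear in $d$, see \cite{BM}, \cite{BEL}, and in a
fixed $\PP^r_K$ a count of monomials gives $\mu(I_X) = O(d^{n+1})$. For
singular varieties the regularity bounds are much larger, see \cite{Ho}.
The Eisenbud-Goto conjecture fails for them, see \cite{MP}, even in the
case of surfaces, see \cite{HK}.

Our main result determines the order of growth of $\mu(I_X)$. Suppose
that $X$ is non-degenerate, $n \geq 2$, and $\dim \Sing X \leq 1$. Then
$$
\mu(I_X) \leq C(n)\, d^{\,n}
$$
with a constant depending on $n$ alone, see \ref{5.1}. There is a
corresponding bound for each Betti number. The result applies to all
surfaces, all normal threefolds, and all smooth varieties of dimension at
least two. The exponent is optimal, since there are smooth varieties with
$\mu(I_X) \geq \binom{d-1}{n}$, see \ref{5.2}. These are divisors on a
Segre variety. Conversely, in characteristic zero an irreducible $X$ as
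above with $\mu(I_X) \geq \varepsilon d^n$ lies on an $(n+1)$-fold whose
degree is bounded in terms of $r$ and $\varepsilon$, see \ref{5.4}.

The proof uses no estimate for $\reg A$. Koszul homology shows that it is
enough to control the regularity of $A/(l_1,l_2)A$ for two generic linear
forms. We prove that this is linear in $d$, see \ref{4.3}.

Two further results concern arbitrary singularities. Let $\qq \subset A$
be generated by a generic linear system of parameters. The length of
$A/\qq$ is at least $d$, with equality exactly when $A$ is
Cohen-Macaulay. We show that every variety satisfies this equality up to
a constant factor:
$$
\dim_K A/\qq \leq 3c\binom{r}{n}\bigl(2+\log (n+2)\bigr)\, d,
$$
see \ref{3.4}. For an earlier estimate, in terms of the reduction number,
see \cite[Proposition 2.3]{CK}. In contrast, the bound for $\mu(I_X)$
does need a hypothesis on the singularities. There is an
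$\varepsilon > 0$ such that for large $n$ the quotient
$\mu(I_X)/d^{\,2^{\varepsilon n}}$ is unbounded on irreducible $n$-folds,
see \ref{6.2}.

Our constants are far from optimal, and we do not determine the exact
maximum of $\mu(I_X)$. Nor do we know the least dimension of $\Sing X$
for which the exponent $n$ fails.

Section 2 contains the estimates by Koszul homology and a consequence of
M.~Green's restriction theorem. Section 3 treats the length of $A/\qq$.
In Section 4 annihilators of local cohomology give the regularity bound.
The bounds for generators and syzygies follow in Section 5, and Section 6
constructs the singular examples.

\section{Generic linear forms and Koszul homology}

We begin with some notation. The ideal of forms of positive degree is
denoted by $\mathfrak m$. For a graded module $M$ let $L(M)$ be its
length, and put
$$
e(M) = \sup\{t \mid M_t \neq 0\}, \qquad
\reg M = \max_j\, \{e(\HH^j(M))+j\}.
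$$
Write $b_i(M) = \dim_K \Tor_i^R(K,M)$, so that $\mu(I_X) = b_1(A)$.

A form $g$ of positive degree is filter-regular on a finitely generated
module $M$ if $0:_M g$ has finite length. In this case the long exact
cohomology sequence breaks into the sequences
\begin{equation} \label{seq}
0 \to \HH^j(M)/g\HH^j(M) \to \HH^j(M/gM) \to
(0:_{\HH^{j+1}(M)} g)(-\deg g) \to 0
\end{equation}
for $j \geq 0$. In particular $\reg M/gM \leq \reg M$ if $g$ is linear.

Throughout $\lu = l_1,\ldots,l_{r+1}$ is a generic basis of $R_1$, that
is, one from a suitable dense open set. Put
$$
M^{(k)} = M/(l_1,\ldots,l_k)M \quad \text{and} \quad
h_k(t) = \dim_K A^{(k)}_t .
$$
For generic $\lu$ the form $l_{k+1}$ is filter-regular on $A^{(k)}$, and
the functions $h_k$ do not depend on $\lu$. Both facts follow from the
theory of generic initial ideals, see \cite[15.7 and 15.9]{Ei}.

The first step in the next proof is an inequality of A.~Conca, J.~Herzog
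and T.~Hibi, see \cite{CHH}.

\begin{lemma} \label{2.1}
For all $i \geq 1$ we have
$$
b_i(A) \leq \binom{r-1}{i-1} \sum_{k=2}^{r+1} L(\HH^0(A^{(k)})).
$$
Moreover $e(\HH^0(A^{(k)})) \leq \reg A^{(2)}$ for all $k \geq 2$.
\end{lemma}

\begin{proof}
Put $\alpha_k = L(0:_{A^{(k)}} l_{k+1})$ and
$\lambda_i(k) = L(H_i(l_1,\ldots,l_k;A))$. The long exact sequence of
Koszul homology gives
$$
\lambda_1(k+1) \leq \lambda_1(k)+\alpha_k, \qquad
\lambda_i(k+1) \leq \lambda_i(k)+\lambda_{i-1}(k) \quad (i \geq 2).
$$
By induction
$b_i(A) = \lambda_i(r+1) \leq \sum_{k=0}^r \binom{r-k}{i-1}\alpha_k$.
Here $\alpha_0 = 0$, since $A$ has positive depth.

Let $H = \HH^0(A^{(k)})$. It has finite length and contains
$0:_{A^{(k)}} l_{k+1}$. So $\alpha_k = L(H/l_{k+1}H)$, and by \eqref{seq}
this is at most $L(\HH^0(A^{(k+1)}))$. This proves the first claim. The
second holds because $\reg A^{(k+1)} \leq \reg A^{(k)}$.
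\end{proof}

Next recall Green's restriction theorem, see \cite{Gr} or
\cite[4.2.12]{BH}. For $t \geq 1$ write an integer $h \geq 0$ as
$\sum_{j=1}^t \binom{k_j}{j}$ with $k_t > \ldots > k_1 \geq 0$. Put
$h_{\langle t\rangle} = \sum_{j=1}^t \binom{k_j-1}{j}$, where
$\binom{a}{b} = 0$ for $a<b$. If $B$ is a standard graded $K$-algebra
with $\dim_K B_t = h$ and $l$ is a generic linear form, then
$\dim_K (B/lB)_t \leq h_{\langle t\rangle}$. We need a linear version of
this bound. Hyperplane restriction is used in a related way for the
syzygies of monomial curves in \cite{CMS}.

\begin{lemma} \label{2.2}
\textup{(a)} Let $t \geq 1$, $m \geq 0$, and $h \leq \binom{t+m}{t}$.
Then $h_{\langle t\rangle} \leq \frac{m}{m+t}\,h$.

\textup{(b)} Let $M$ be a finitely generated graded module over a
polynomial ring in $m+1$ variables, generated in degrees at most $s$. Let
$t \geq s$ and $1 \leq k \leq m$. Then for generic linear forms
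$z_1,\ldots,z_k$
$$
\dim_K (M/(z_1,\ldots,z_k)M)_t \leq
\Bigl(\prod_{j=m-k+1}^{m} \frac{j}{j+t-s}\Bigr) \dim_K M_t .
$$
\end{lemma}

\begin{proof}
We prove (a) by induction on $t$. The cases $t = 1$, $h=0$, and
$h = \binom{t+m}{t}$ are clear. Otherwise $h = \binom{t+p}{t}+h'$ with
$0 \leq p<m$ and $0 \leq h' < \binom{t+p}{t-1}$. The induction
hypothesis gives
$$
h_{\langle t\rangle} = \binom{t+p-1}{t} + h'_{\langle t-1\rangle}
\leq \frac{p}{p+t}\binom{t+p}{t} + \frac{p+1}{p+t}\,h'.
$$
The right side divided by $h$ increases with $h'$. At
$h' = \binom{t+p}{t-1}$ this quotient equals
$\frac{p+1}{p+1+t} \leq \frac{m}{m+t}$.

In (b) it is enough to treat $k=1$ and to iterate. Filter $M$ with
quotients $B(-a)$, where $a \leq s$ and $B$ is a quotient of the
polynomial ring. The number $\dim_K (M/z_1M)_t$ is subadditive on short
exact sequences, so we may assume $M = B(-a)$. If $t = a$, then $t=s$ and
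there is nothing to prove. If $t>a$, apply Green's theorem and (a) in
degree $t-a$.
\end{proof}

\section{The length of the Artinian reduction}

In this section $X$ has arbitrary singularities. Put
$P = K[l_1,\ldots,l_{n+1}]$ and $\qq = (l_1,\ldots,l_{n+1})A$. Then $A$
is a finitely generated torsion-free $P$-module of rank $d$, and
$L(A/\qq)$ is its minimal number of generators.

\begin{definition} \label{3.1}
Let $F_t \subseteq A$ be the $P$-submodule generated by the forms of
degree at most $t$, with $F_{-1}=0$. Put $\gamma(t) = \rank_P F_t$, and
let $\delta$ be the least $t$ with $\gamma(t) = d$.
\end{definition}

Restriction to a general fibre of $X \to \Proj P$ shows that $\gamma$ is
the Hilbert function of a general zero-dimensional linear section of $X$.
In particular $\delta \leq d-1$. The following lemma refines M.~Chardin's
bound $h_0(t) \leq d\binom{t+n}{n}$, see \cite{Ch1}.

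\begin{lemma} \label{3.2}
For all $t \geq 0$ we have $h_0(t) \leq \gamma(t)\binom{t+n}{n}$.
\end{lemma}

\begin{proof}
Let $\mathcal F \subseteq \mathcal A$ be the sheaves on
$\PP^n_K = \Proj P$ associated to $F_t \subseteq A$. Choose a closed
point $p$ where both stalks are free, and $z \in P_1$ with $z(p) \neq 0$.
Consider the linear map
$$
A_t \to \mathcal F_p/\mathfrak m_p^{t+1}\mathcal F_p, \qquad
f \mapsto f/z^t .
$$
Its target has dimension $\gamma(t)\binom{t+n}{n}$, so it suffices to
show that it is injective.

Let $f$ be in the kernel, and let $T^d+a_1T^{d-1}+\ldots+a_d$ be its
characteristic polynomial over the quotient field of $P$. Since $P$ is
normal, $a_j \in P_{jt}$. The matrix of $f/z^t$ on $\mathcal A_p$ has
entries in $\mathfrak m_p^{t+1}$. Hence $a_j$ vanishes at $p$ to order at
least $j(t+1)$, which forces $a_j=0$. Therefore $f^d=0$, and $f=0$
because $A$ is reduced.
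\end{proof}

Choose $d$ forms in $A$ that are linearly independent over $P$, in such a
way that for each $t$ exactly $\gamma(t)$ of them have degree at most
$t$. Let $j_1 \leq \ldots \leq j_d = \delta$ be their degrees, and let
$E \subseteq F_\delta$ be the free $P$-module they generate. For
$0 \leq j \leq t$ we have
\begin{equation} \label{ratio}
\binom{t+n}{n} - \binom{t-j+n}{n} \leq \frac{nj}{t+1}\binom{t+n}{n},
\end{equation}
since the ratio of the two binomial coefficients is
$\prod_{i=1}^n (1-\frac{j}{t+i})$. So by \ref{3.2} the module $E$ fills
most of $A$ in large degrees.

To exploit this we need a restriction estimate for $A/F_{s-1}$. This is
only a $P$-module, and its generators may have large degrees. The next
lemma says that it behaves like an $R$-module generated in degree $s$.

\begin{lemma} \label{3.3}
Let $0 \leq s \leq t$ and $1 \leq k \leq n+1$. Put $N = A/F_{s-1}$. Then
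$$
\dim_K N^{(k)}_t \leq
\Bigl(\prod_{j=r-k+1}^{r}\frac{j}{j+t-s}\Bigr)\dim_K N_t .
$$
\end{lemma}

\begin{proof}
Use the coordinates $x_{r+1-i} = l_i$, and put
$\nn = (x_0,\ldots,x_{c-1})$. Order the monomials first by degree, then
by their degree in $x_0,\ldots,x_{c-1}$, and then lexicographically. Let
$J$ be the initial ideal of $I_X$. Since the coordinates are generic, $J$
is stable under the group $\mathcal B$ of invertible substitutions
$x_j \mapsto \sum_{i \leq j} a_{ij}x_i$, see
\cite[Theorems 15.18 and 15.20]{Ei}. Consider the $R$-module
$$
M = (\nn^s+J)/J,
$$
which is generated in degree $s$.

The space $(F_{s-1})_t$ is spanned by the monomials of degree $t$ outside
$\nn^s$. They are smaller than all monomials of degree $t$ in $\nn^s$.
Hence the monomials of degree $t$ in $\nn^s \setminus J$ form a basis of
$N_t$, as well as of $M_t$. Those among them that are divisible by none
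of $l_1,\ldots,l_k$ span $N^{(k)}_t$ and form a basis of $M^{(k)}_t$. So
$$
\dim_K N_t = \dim_K M_t \quad \text{and} \quad
\dim_K N^{(k)}_t \leq \dim_K M^{(k)}_t .
$$

Both $J$ and $\nn$ are stable under $\mathcal B$. The $\mathcal B$-orbit
of the span of $l_1,\ldots,l_k$ consists of all complements to the span
of $x_0,\ldots,x_{r-k}$, so it is dense in the Grassmannian. Therefore
$\dim_K M^{(k)}_t$ is the value attained by $k$ linear forms that are
generic for $M$. Now \ref{2.2}~(b) proves the claim.
\end{proof}

\begin{theorem} \label{3.4}
Let $X \subset \PP^r_K$ be any variety of dimension $n$, codimension $c$,
and degree $d$. Then
$$
d \leq L(A/\qq) \leq 3c\binom{r}{n}\bigl(2+\log(n+2)\bigr)\,d .
$$
\end{theorem}

\begin{proof}
Only the upper bound needs a proof. Fix $t \geq 0$, and put
$s = \lfloor \frac{t+1}{n+2}\rfloor \leq t$ and $N = A/F_{s-1}$. The
module $F_{s-1}$ contains the summands of $E$ with $j_\nu<s$. So
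\ref{3.2} gives
$$
\dim_K N_t \leq \sum_{j_\nu \leq t}\binom{t+n}{n}
- \sum_{j_\nu<s}\binom{t-j_\nu+n}{n}.
$$
For $j_\nu<s$ use \eqref{ratio}. For $j_\nu \geq s$ note that
$(n+2)(j_\nu+1)>t+1$. Together this yields
$$
\dim_K N_t \leq \binom{t+n}{n}\sum_{j_\nu \leq t}
\min\Bigl\{1,\frac{(n+2)(j_\nu+1)}{t+1}\Bigr\}.
$$

Since $t \geq s$, we have $N^{(n+1)}_t = (A/\qq)_t$. We apply \ref{3.3}
with $k=n+1$. For $j \geq 1$ we have $j+t-s \geq \frac{n+1}{n+2}(j+t)$,
and $(\frac{n+2}{n+1})^{n+1}<3$. Hence
$$
\binom{t+n}{n}\prod_{j=c}^r\frac{j}{j+t-s}
\leq \frac{3c}{c+t}\prod_{i=1}^n\frac{(t+i)(c+i)}{i\,(c+i+t)}
\leq \frac{3c}{t+1}\binom{r}{n}.
$$
Now sum over $t$, and put $v = t+1$ and $a_\nu = j_\nu+1$. It follows
that
$$
L(A/\qq) \leq 3c\binom rn \sum_{\nu=1}^d\ \sum_{v \geq a_\nu}
\frac1v\min\Bigl\{1,\frac{(n+2)a_\nu}{v}\Bigr\}.
$$
In the inner sum the terms with $v \leq (n+2)a_\nu$ contribute at most
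$1+\log(n+2)$. The remaining terms contribute at most $1$.
\end{proof}

\begin{example} \label{3.5}
(a) The constant in \ref{3.4} has to depend on $r$. Let $X$ be the union
of $d = \lceil \binom{t+r}{r}/(t+1)\rceil$ general lines in $\PP^r_K$,
$r \geq 3$. By \cite{HH} it lies on no hypersurface of degree $t$. So
$L(A/\qq) \geq \binom{t+r-1}{r-1}$, which is asymptotic to $rd$ as
$t \to \infty$.

(b) It is essential that $X$ is reduced. For $d \geq 2$ let $A$ be the
image of
$$
K[y,z,x_1,\ldots,x_c] \to K[y,z,\epsilon]/(\epsilon^d), \qquad
x_i \mapsto y^{d^i}z^{d^c-d^i}\epsilon ,
$$
where $\deg \epsilon = 1-d^c$. It is finite and torsion-free of rank $d$
over $K[y,z]$, so it defines a multiple line of degree $d$ without
embedded points. The monomials of any fixed degree less than $d$ map to
distinct non-zero monomials. Hence $L(A/\qq) \geq \binom{d-1+c}{c}$.
\end{example}

\section{Annihilators of local cohomology}

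In this section suppose that $n \geq 2$ and $\dim \Sing X \leq 1$. By
Bertini's theorem $V(l_1,l_2)$ avoids $\Sing X$ and meets $X$
transversally in a smooth scheme $Y$. The ring $A^{(2)}$ defines $Y$, but
in general it has depth zero. So a bound for the regularity of $Y$ is not
enough; in view of \ref{2.1} it is $\HH^0(A^{(2)})$ that matters.

We prepare the estimate by two lemmas. The first is a variant of results
of U.~Nagel and P.~Schenzel, see \cite{NS}.

\begin{lemma} \label{4.1}
Let $M$ be a finitely generated graded module over
$K[z_1,\ldots,z_m]$, generated in degrees at most $\sigma$. Let
$D \geq 1$, and suppose that $\mathfrak m^D\HH^j(M) = 0$ for all $j<m$.
Then $\reg M \leq \sigma+(2^m-1)D$.
\end{lemma}

\begin{proof}
Put $g_k = z_k^{2^{k-1}D}$ and $M[k] = M/(g_1,\ldots,g_k)M$. By local
duality $M$ is locally free outside $\mathfrak m$. So $g_{k+1}$ is
filter-regular on $M[k]$. By \eqref{seq} and induction,
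$\mathfrak m^{2^kD}$ annihilates $\HH^j(M[k])$ for $j<m-k$.

Let $k<m$. Then $g_{k+1}$ annihilates $\HH^0(M[k])$, and this module
embeds into $\HH^0(M[k+1])$. For $j \geq 0$ the component of top degree
of $\HH^{j+1}(M[k])$ is annihilated by $g_{k+1}$. So \eqref{seq} gives
$$
e(\HH^{j+1}(M[k]))+1 \leq e(\HH^j(M[k+1])).
$$
Hence $\reg M[k] \leq \reg M[k+1]$. Finally $M[m]$ has finite length and
vanishes in degrees above $\sigma+\sum_k \deg g_k$.
\end{proof}

The annihilators come from the classical fact that the different is
contained in the conductor. For other uses of Jacobian ideals in
regularity estimates see \cite{Ch2}. Saturation bounds for smooth complex
varieties, obtained by another method, are given in \cite{EHL}.

\begin{lemma} \label{4.2}
Let $Z \subset Y$ be a finite set. There are linear forms
$y_1,\ldots,y_n$ and a form $f \in K[l_1,l_2,y_1,\ldots,y_n]$ of degree
$d-1$ such that
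\begin{itemize}
\item[(a)] $f\,\HH^j(A^{(2)}) = 0$ for all $j<n-1$, and
\item[(b)] $f$ vanishes at no point of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarge $Z$ so that it meets every component of $X$. By transversality,
for general $y_1,\ldots,y_{n-1}$ the projection
$$
\pi = (l_1:l_2:y_1:\ldots:y_{n-1}) : X \to \PP^n_K
$$
is finite, and \'etale at the points of $Z$. So it is generically
\'etale, and some fibre consists of $d$ distinct points. Choose $y=y_n$
such that $\pi' = (l_1:l_2:y_1:\ldots:y_n)$ is injective on this fibre
and on $\pi^{-1}(\pi(Z))$.

Put $P' = K[l_1,l_2,y_1,\ldots,y_{n-1}]$. The subring
$A' = P'[y] \subseteq A$ is the coordinate ring of the hypersurface
$X' = \pi'(X)$. Its equation $\Phi \in P'[T]$ is homogeneous and monic.
Its degree is at most $\rank_{P'}A = d$, and at least $d$ by the choice
of $y$. So $A'$ is free of rank $d$ over $P'$, and it agrees with $A$
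over the quotient field of $P'$.

Put $f = \Phi'(y)$ and write $\Phi(T)/(T-y) = \sum_i u_iT^i$. Euler's
formula for the dual basis of $1,y,\ldots,y^{d-1}$ reads
$$
fa = \sum_{i=0}^{d-1}\Tr(au_i)\,y^i, \qquad a \in A.
$$
The traces lie in the normal ring $P'$. So multiplication by $f$ on $A$
factors $P'$-linearly through $A'$. Reducing modulo $l_1,l_2$, we see
that multiplication by $f$ on $A^{(2)}$ factors through a free module
over $K[y_1,\ldots,y_{n-1}]$. Local cohomology may be computed over this
ring, and (a) follows.

Let $x \in Z$ and $x' = \pi'(x)$. Then $x$ is the only point over $x'$,
and $\pi'$ is unramified at $x$. By Nakayama's lemma the finite inclusion
$\mathcal O_{X',x'} \subseteq \mathcal O_{X,x}$ is an equality. Hence
$X' \to \PP^n_K$ is \'etale at $x'$, which means $f(x) \neq 0$.
\end{proof}

\begin{theorem} \label{4.3}
Suppose that $n \geq 2$ and $\dim \Sing X \leq 1$. Then
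$$
\reg A/(l_1,l_2)A \leq 2^{n-1}(n^2+1)\,d .
$$
\end{theorem}

\begin{proof}
We may assume $d \geq 2$. Put $D = (n^2+1)d$. We shall apply \ref{4.1}
to $A^{(2)}$ as a module over $K[l_3,\ldots,l_{n+1}]$, with $m = n-1$ and
$\sigma = D$.

First let $t>(n+1)(d-1)$. Then $h_0(t)<\binom{t+n+1}{t}$ by \ref{3.2}.
Green's theorem and \ref{2.2}~(a) give successively
$h_k(t)<\binom{t+n+1-k}{t}$ for $k \leq n+1$. So $h_{n+1}(t)=0$, and the
module is generated in degrees at most $D$.

Next use \ref{4.2} to find forms $f_1,\ldots,f_{n-1}$ without a common
zero on $Y$. To obtain $f_{i+1}$, let $Z$ contain a point of each
component of $Y \cap V(f_1,\ldots,f_i)$. Let $S \subseteq R$ be the
subring generated by $l_1,\ldots,l_{n+1}$ and the $n(n-1)$ linear forms
chosen along the way. It is a polynomial ring in $v \leq n^2+1$
variables.

The projection $X \to \Proj S$ is finite. Its image is equidimensional of
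degree at most $d$. So the image is the zero set of the forms of degree
at most $d$ in $I_X \cap S$, as one sees by taking cones over it. These
forms, together with $l_1,l_2,f_1,\ldots,f_{n-1}$, have no common zero in
$\Proj S$. The ideal they generate contains a regular sequence of $v$
forms of degree $d$, and hence every form of $S$ of degree
$v(d-1)+1 \leq D$. Therefore
$$
(l_3,\ldots,l_{n+1})^DA^{(2)} \subseteq (f_1,\ldots,f_{n-1})A^{(2)} .
$$
By \ref{4.2}~(a) this ideal annihilates $\HH^j(A^{(2)})$ for $j<n-1$. Now
\ref{4.1} gives $\reg A^{(2)} \leq 2^{n-1}D$.
\end{proof}

\section{Generators and syzygies in terms of the degree}

We write $C(n)$ and $C(r)$ for constants that depend only on the
indicated integer. They may change from line to line. Put
$\rho = 2^{n-1}(n^2+1)d$.

\begin{theorem} \label{5.1}
Let $X \subset \PP^r_K$ be a non-degenerate variety of dimension
$n \geq 2$ and degree $d$ with $\dim \Sing X \leq 1$. Then
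$$
\mu(I_X) \leq C(n)\,d^{\,n}.
$$
More generally, $b_i(A) \leq C(n)\binom{r-1}{i-1}d^{\,n}$ for all
$i \geq 1$.
\end{theorem}

\begin{proof}
Put $\Sigma(t) = \sum_{k=2}^{r+1}h_k(t)$. By \ref{2.1} and \ref{4.3} it
suffices to show that $\sum_{t=0}^{\rho}\Sigma(t) \leq C(n)d^n$.

By \ref{3.2} we have $h_0(t) \leq d\binom{t+n}{n}$. In particular
$r+1 = h_0(1) \leq (n+1)d$. So for $t \leq 2$ we get
$\Sigma(t) \leq r\,h_0(t) \leq C(n)d^2$.

Now let $3 \leq t \leq \rho$. Put
$p = \lceil((n+4)^4d/t)^{1/3}\rceil$ and $m = n+p$. Then
$$
\binom{t+m}{t}\Big/\binom{t+n}{t} = \prod_{j=1}^t\Bigl(1+\frac{p}{n+j}\Bigr)
\geq \Bigl(\frac{p}{n+3}\Bigr)^3\,\frac{n+t+1}{n+4} \geq d ,
$$
where in the factors with $j \geq 4$ we have only used $p \geq 1$. Hence
$h_k(t) \leq h_0(t) \leq \binom{t+m}{t}$ for all $k$. By Green's theorem
and \ref{2.2}~(a) it follows that
$h_{k+1}(t) \leq \frac{m}{m+t}h_k(t)$. Summing the geometric series gives
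$$
\Sigma(t) \leq \frac{m^2}{t^2}\,h_0(t).
$$
Since $t \leq \rho$, we have $m \leq C(n)(d/t)^{1/3}$. Therefore
$$
\sum_{t=3}^{\rho}\Sigma(t) \leq C(n)\,d^{5/3}\sum_{t=3}^{\rho}t^{\,n-8/3}
\leq C(n)\,d^{\,n}.
$$
The last step uses $n-8/3>-1$.
\end{proof}

In particular there is an absolute constant $C$ such that the ideal of
every non-degenerate surface of degree $d$ is generated by at most $Cd^2$
forms. The rational normal curves show that \ref{5.1} is false for $n=1$.
The following example shows that the exponent cannot be lowered.

\begin{example} \label{5.2}
Let $V = \PP^1_K \times \PP^n_K \subset \PP^{2n+1}_K$ be the Segre
variety, and let $X$ be a general divisor of bidegree $(k,1)$,
$k \geq 2$. It is smooth, irreducible and non-degenerate, of degree
$d = k+n$. Since $V$ is projectively normal,
$$
(I_X/I_V)_t \simeq H^0(V,\mathcal O_V(t-k,t-1)).
$$
This vanishes for $t<k$ and has dimension $\binom{k-1+n}{n}$ for $t=k$.
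Hence $\mu(I_X) \geq \binom{d-1}{n}$.
\end{example}

In a fixed projective space the results of Section 3 allow us to replace
one factor $d$ by the invariant $\delta$ of a general zero-dimensional
section, see \ref{3.1}.

\begin{theorem} \label{5.3}
Suppose that $d \geq 2$ and $\dim \Sing X \leq 1$. Then for all
$i \geq 1$
$$
b_i(A) \leq
\begin{cases}
C(r)\,d\,\delta\,\log(2d/\delta) & \text{for } n=2,\\
C(r)\,d^{\,n-1}\delta & \text{for } n \geq 3.
\end{cases}
$$
\end{theorem}

\begin{proof}
Fix $P$ and $E$ as in Section 3, and put $G = A/E$. It is annihilated by
a non-zero form $\varphi \in P$. Replacing $l_1,\ldots,l_{n+1}$ by a
general basis of $P_1$ keeps $\lu$ generic. So we may assume that
$\varphi \notin (l_1,\ldots,l_n)P$, and that \ref{2.2}~(b) applies to the
$P$-module $F_\delta/E$ and the forms $l_1,l_2$ in the degrees from
$\delta$ to $\rho$.

We estimate the terms in \ref{2.1}. For $k \geq n+1$ we have
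$L(A^{(k)}) \leq C(r)d$ by \ref{3.4}. Let $2 \leq k \leq n$. The kernel
of $E^{(k)} \to A^{(k)}$ is annihilated by $\varphi$. It is zero, because
$E^{(k)}$ is free over the domain $P^{(k)}$. As $E^{(k)}$ has positive
depth, $\HH^0(A^{(k)})$ embeds into $G^{(k)}$, which is a quotient of
$G^{(2)}$. By \ref{4.3} it remains to bound
$\sum_{t \leq \rho}\dim_K G^{(2)}_t$.

For all $t$ we have
$\dim_K G^{(2)}_t \leq h_2(t) \leq C(r)d(t+1)^{n-2}$, by \ref{2.2}~(b)
and \ref{3.2}. So the degrees $t \leq 2\delta+2$ contribute at most
$C(r)d\delta^{n-1}$.

For $2\delta+2<t \leq \rho$ consider the exact sequence
$$
0 \to F_\delta/E \to G \to A/F_\delta \to 0 .
$$
Apply \ref{2.2}~(b) with $s=\delta$ to the first module, and \ref{3.3}
with $s=\delta+1$ to the last one. In both cases $t-s \geq t/2$. Together
with \ref{3.2} and \eqref{ratio} this gives
$$
\dim_K G^{(2)}_t \leq \frac{4r^2}{t^2}\dim_K G_t
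\leq \frac{4r^2}{t^2}\cdot\frac{nd\delta}{t+1}\binom{t+n}{n}
\leq C(r)\,d\,\delta\,t^{\,n-3}.
$$
Since $1 \leq \delta<d$ and $\rho \leq C(r)d$, summation over $t$ proves
the claim.
\end{proof}

As a consequence, the order $d^n$ occurs only for divisors on varieties
of bounded degree, as in \ref{5.2}.

\begin{corollary} \label{5.4}
Let $K$ have characteristic zero, and let $\varepsilon>0$. Let $X$ be
irreducible with $n \geq 2$, $d \geq 2$, and $\dim \Sing X \leq 1$.
Suppose that $\mu(I_X) \geq \varepsilon d^{\,n}$. Then $X$ lies on an
irreducible $(n+1)$-fold whose degree is bounded in terms of $r$ and
$\varepsilon$.
\end{corollary}

\begin{proof}
By \ref{5.3} we have $\delta \geq \eta d$ for some
$\eta = \eta(r,\varepsilon)>0$. The uniform position theorem gives
$\gamma(a+b) \geq \min\{d,\gamma(a)+\gamma(b)-1\}$, see
\cite[Chapter 3]{Ha}. For $1 \leq t<\delta$ put
$q = \lfloor(\delta-1)/t\rfloor$, so that $q \geq \delta/(2t)$. Then
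$$
d>\gamma(qt) \geq q(\gamma(t)-1)+1 .
$$
Hence $\gamma(t) \leq 1+2t/\eta$. This also holds for $t \geq \delta$.

By \ref{3.2} there is a $t$, bounded in terms of $r$ and $\varepsilon$,
with $h_0(t)<\binom{t+n+2}{n+2}$. So the zero set of $(I_X)_t$ has
dimension at most $n+1$. By B\'ezout's theorem its components have degree
at most $t^r$, and one of them contains $X$. If this component is $X$
itself, take a cone over $X$.
\end{proof}

\section{Singular varieties with many equations}

Here we show that the hypothesis on $\Sing X$ cannot be dropped. The
ideals of E.~Mayr and A.~Meyer are known for relations of very large
degree. The following lemma turns one relation of large degree into a
large number of minimal relations.

\begin{lemma} \label{6.1}
Let $J$ be a homogeneous ideal in a polynomial ring $S$, and let $x$ be a
variable. Suppose that $x^qu = 0 \neq x^{q-1}u$ for a form $u \in S/J$.
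Let $S',J',x',u'$ be a second copy of these data. Put
$U = (S \otimes_K S')[a,b]$ and $\mathfrak a = (J,J',ax-bx')U$. Then
$$
\dim_K\Tor^U_2(K,U/\mathfrak a) \geq q-1 .
$$
\end{lemma}

\begin{proof}
Put $B = S/J \otimes_K S'/J'$, and let $W$ be the kernel of $ax-bx'$ on
$B[a,b]$. In this proof subscripts and shifts refer to the degree in
$a,b$. There is an exact sequence
$$
0 \to W(-1) \to B[a,b](-1) \to B[a,b] \to U/\mathfrak a \to 0 .
$$
The modules $\Tor^U_i(K,B[a,b])$ are concentrated in degree zero. Hence
$$
\Tor_2^U(K,U/\mathfrak a)_{j+1} \simeq (K \otimes_U W)_j
\quad \text{for } j \geq 1.
$$
By Nakayama's lemma it suffices to show that
$W_j \neq aW_{j-1}+bW_{j-1}$ for $1 \leq j \leq q-1$.

An element $\sum_{i=0}^j w_ia^ib^{j-i}$ lies in $W_j$ if and only if
$$
x'w_0 = 0, \qquad xw_{i-1} = x'w_i \quad (1 \leq i \leq j), \qquad
xw_j=0 .
$$
These equations imply $x^{j-i+1}w_i = 0$. So $x^{j+1}W_j = 0$ for all
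$j$, and $x^j$ annihilates $aW_{j-1}+bW_{j-1}$. On the other hand
$$
w_i = x^{q-1-j+i}u \otimes (x')^{q-1-i}u', \qquad 0 \leq i \leq j,
$$
is a solution with
$x^jw_0 = x^{q-1}u \otimes (x')^{q-1}u' \neq 0$.
\end{proof}

We combine \ref{6.1} with two known results.

\begin{itemize}
\item[(1)] There is an absolute integer $\kappa \geq 1$ with the
following property, see \cite{MaMe} and \cite{BS}. For all $m \geq 1$ and
$D \geq 2$ there are polynomials $f_0,f_1,\ldots,f_s$ over $K$, of degree
at most $\kappa D$, in at most $\kappa m$ variables, with
$s \leq \kappa m$ and $f_0 \in (f_1,\ldots,f_s)$, such that every
expression $f_0 = \sum_{i \geq 1} g_if_i$ has
$\max_i \deg g_i \geq D^{2^m}$.
\item[(2)] Let $U$ be a polynomial ring in $v$ variables. Let
$\mathfrak a \subset U$ be minimally generated by $p \geq 2$ forms of
degrees $a_1,\ldots,a_p$. By \cite[Theorem 1.6]{MP} there is a
non-degenerate homogeneous prime ideal in $v+2p+2$ variables, of height
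$p$ and degree $2\prod_i(a_i+1)$, with exactly
$\binom{p+1}{2}+\dim_K\Tor_2^U(K,U/\mathfrak a)$ minimal generators.
\end{itemize}

\begin{theorem} \label{6.2}
There is an $\varepsilon>0$ such that for every sufficiently large $n$
the quotient $\mu(I_X)/d^{\,2^{\varepsilon n}}$ is unbounded on the
irreducible non-degenerate varieties of dimension $n$.
\end{theorem}

\begin{proof}
Put $m = \lfloor(n-6)/(4\kappa)\rfloor$, and take the polynomials of (1)
with $D$ large. Homogenize them with a new variable $x$. Let $J$ be
generated by the homogenizations of $f_1,\ldots,f_s$, and let $u$ be the
class of the homogenization of $f_0$. There is a least $q$ with $x^qu=0$.
Setting $x=1$ shows that $q \geq D^{2^m}-\kappa D$.

The ideal $\mathfrak a$ of \ref{6.1} lies in a ring with
$v \leq 2\kappa m+4$ variables. It has $p \leq 2\kappa m+1$ minimal
generators, of degree at most $\kappa D$. Moreover $p \geq 2$, because
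$\Tor_2^U(K,U/\mathfrak a) \neq 0$. So (2) gives an irreducible
non-degenerate variety $X$ of dimension $v+p+1 \leq n$ with
$$
d \leq 2(\kappa D+1)^{2\kappa m+1} \quad \text{and} \quad
\mu(I_X) \geq D^{2^m}-\kappa D-1 .
$$
Passing to a cone changes neither $d$ nor $\mu(I_X)$, so we may assume
$\dim X = n$. As $D \to \infty$, the quotient $\mu(I_X)/d^{\,k}$ tends to
infinity for every $k$ with $0 \leq k<2^m/(2\kappa m+1)$. Hence
$\varepsilon = 1/(5\kappa)$ has the required property.
\end{proof}

\end{document}
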